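\documentclass{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{The}{Theorem}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{All Peisert graphs attaining the square root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which Peisert graphs of order $q=p^{2t}$ contain a clique of size $\sqrt q$. For even $t$ this happens only when $q=81$. This proves a conjecture of Yip and settles one of the three unresolved cases in the classification of separating rank 3 graphs. For odd $t$ we show that every such clique is an affine image of the subfield of order $\sqrt q$, which proves a conjecture of Mullin without any restriction on $p$. In both proofs the graph is viewed as a merger of colors in a 4-colored generalized Paley graph.
\end{abstract}

\maketitle

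Let $p\equiv 3 \pmod 4$ be a prime, let $Q=p^t$ and $q=Q^2$, and let $\omega$ be a primitive root of the field $F_q$. The \emph{Peisert graph} $PG^*(q)$ has vertex set $F_q$, and $x$ is adjacent to $y$ when $x-y=\omega^j$ with $j\equiv 0,1 \pmod 4$. By \cite{Pei}, the Paley graphs, the Peisert graphs and one graph on $23^2$ vertices are the only self-complementary symmetric graphs. Delsarte's bound \cite{Del} shows that a clique of $PG^*(q)$ has at most $Q$ vertices. We call a clique \emph{extremal} if it has exactly $Q$ vertices.

For the Paley graph of order $q$ the same bound is attained, and Blokhuis \cite{Blo} proved that every clique attaining it is an affine image of $F_Q$. For Peisert graphs the situation depends on the parity of $t$. If $t$ is odd, then $F_Q$ is an extremal clique, as observed by Kisielewicz and Peisert \cite{KP}. Mullin \cite[Chapter~8]{Mul} conjectured that no other extremal clique contains $0$ and $1$. This was known for $t=1$, and Asgarli and Yip \cite{AY1} proved it for $p>8.2t^2$. Further extensions of Blokhuis' theorem are given in \cite{XY,Yip2}.

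If $t$ is even, then $F_Q$ is not a clique, and the question is whether extremal cliques exist at all. It was discussed in \cite{KP,Mul}, and Yip \cite{Yip1} conjectured a negative answer (the small case $q=81$ has to be excluded). Asgarli and Yip \cite{AY2} obtained this answer for $p>20.4t^2$, and for $t=2$ and $p>3$, under the unproved hypothesis that extremal cliques are affine subspaces. In the classification of separating rank 3 graphs by Bamberg, Giudici, Lansdown and Royle \cite[Theorem~1.1]{BGLR} three cases remain unresolved. Two concern ovoids of polar spaces, and the third is $PG^*(p^{2t})$ with $t$ even. We settle both parities.

\begin{The}
Let $p\equiv 3\pmod 4$ be a prime, $Q=p^t$ and $q=Q^2$.
\begin{enumerate}
\item[\rm (i)] If $t$ is even and $q\ne 81$, then every clique of $PG^*(q)$ has fewer than $Q$ vertices.
\item[\rm (ii)] If $q=81$, then $PG^*(q)$ has an extremal clique.
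\item[\rm (iii)] If $t$ is odd, then the extremal cliques of $PG^*(q)$ are exactly the sets $aF_Q+b$, where $b\in F_q$ and $a$ is adjacent to $0$.
\end{enumerate}
\end{The}

Part (ii) is known and is included for completeness. We do not determine the exact clique number in case (i). The strict inequality is, however, just what is needed to decide which Peisert graphs are cores and which have synchronizing automorphism groups (Corollary~\ref{core}).

A related viewpoint appears in Grech and Kisielewicz \cite{GK}. To rule out a totally symmetric 4-colored graph, they merge the colors of the generalized Paley graph $GP_4(q)$ in two ways, obtain a Peisert graph and a Paley graph, and use the difference between the two. We too keep all four colors. An extremal clique uses only two colors, and so does its Fourier transform. These conditions give linear equations for the power sums of the clique, with Gauss sums as coefficients. The Paley merger enters these equations with a sign depending on the parity of $t$. We show that enough of the determinants are nonzero by means of Stickelberger's congruence. This tool has been applied to the same quadruples of characters by Sin \cite{Sin}, in computing the critical groups of Peisert graphs.

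Section~\ref{sdef} fixes the notation and exhibits the cliques. In Section~\ref{sproof} we recall the results we use, derive the linear equations, and state which power sums vanish. Sections~\ref{seven} and~\ref{sodd} deduce parts (i) and (iii), respectively. The determinants are evaluated, by hand, in Section~\ref{scomp}.

\section{Definitions of graphs and cliques}\label{sdef}

Throughout, $d=(q-1)/4$, and $\Tr$ is the trace from $F_q$ to $F_p$. For $A\subseteq F_q$ we write $A^*=A\setminus\{0\}$.

\subsection{The four colors}
The \emph{color} of $\omega^j$ is the residue of $j$ modulo $4$, and $C_c$ denotes the set of elements of color $c$. Since $8$ divides $q-1$, we have $-1\in C_0$. Giving each edge $\{x,y\}$ the color of $x-y$ yields the 4-colored graph $GP_4(q)$. The edges of colors $0$ and $1$ form $PG^*(q)$, and those of colors $0$ and $2$ form the Paley graph. Translations are automorphisms of $PG^*(q)$, and multiplication by $\omega^2$ maps it onto its complement. The graph is arc-transitive, and up to isomorphism it does not depend on $\omega$ \cite{Pei}.

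\subsection{Lines}\label{lines}
A \emph{line} is a set $aF_Q+b$ with $a\neq 0$. The group $F_Q^*$ is generated by $\omega^{Q+1}$. If $t$ is odd, this element has color $0$. Then all edges of the line have the color of $a$, so the line is a clique if and only if $a\in C_0\cup C_1$. If $t$ is even, then $\omega^{Q+1}$ has color $2$, and no line is a clique.

\subsection{The exceptional clique}\label{exc}
Let $q=81$, and let $\omega$ be a root of the primitive polynomial $x^4+x-1$ over $F_3$. Then $\omega-1=-\omega^4\in C_0$. Moreover $\omega(\omega+1)^3=1$, so $\omega+1=\omega^{-27}\in C_1$. Thus all nonzero elements of the subspace $F_3+F_3\omega$ have color $0$ or $1$, and this subspace is an extremal clique. This proves part (ii).

\subsection{Characters and Gauss sums}
Let $\zeta_n$ be a primitive complex $n$-th root of unity. Fix a prime ideal $\mathfrak P$ above $p$ in $\mathbb Z[\zeta_{q-1},\zeta_p]$, and identify its residue field with $F_q$. The corresponding valuation takes the value $1$ on $\pi=\zeta_p-1$ and the value $p-1$ on $p$. Let $\theta$ be the character of $F_q^*$ satisfying $\theta(x)\equiv x \pmod{\mathfrak P}$. All powers of $\theta$ are given the value $0$ at $0$. Put $\chi=\theta^d$ and $i=\chi(\omega)$. Then $i^2=-1$, and $\chi=i^c$ on $C_c$.

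Let $e(x)=\zeta_p^{\Tr(x)}$ and $G(n)=\sum_x\theta^{-n}(x)e(x)$. If $q-1$ does not divide $n$, then
\begin{equation}\label{gauss}
\sum_{x\in F_q}\theta^{-n}(x)e(xy)=\theta^n(y)G(n)\qquad\text{for all }y\in F_q .
\end{equation}
If $0<n<q-1$ and $n=\sum_{j=0}^{2t-1}n_jp^j$ is the expansion in base $p$, we put
$$\sigma(n)=\sum_j n_j,\qquad \gamma(n)=\prod_j n_j!\,.$$

\section{Proof}\label{sproof}

We use two known theorems. The first is Stickelberger's congruence \cite[Theorem~11.2.1]{BEW}.

\begin{Theorem}\label{stick}
For $0<n<q-1$,
$$G(n)\equiv-\frac{\pi^{\sigma(n)}}{\gamma(n)}\pmod{\mathfrak P^{\sigma(n)+1}}.$$
In particular, $G(n)$ has valuation $\sigma(n)$.
\end{Theorem}

The second is a special case of \cite[Theorem~1.2]{AY1}, which rests on the theorem on directions in \cite{Ball,BBBSS}. It is needed only for part (iii).

\begin{Theorem}\label{subspace}
If $t$ is odd, then every extremal clique of $PG^*(q)$ containing $0$ is an $F_p$-subspace of $F_q$.
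\end{Theorem}

We also need the Gauss sums belonging to the two mergers:
\begin{equation}\label{values}
G(d)=G(3d)=\varepsilon Q\quad\text{with }\varepsilon=\pm1,\qquad G(2d)=(-1)^{t-1}Q .
\end{equation}
The last formula is the classical value of the quadratic Gauss sum \cite[Theorem~11.5.4]{BEW}. The first follows from $G(d)=G(pd)=G(3d)$ and $G(d)G(3d)=\chi(-1)q=q$.

For $A\subseteq F_q$ let $\widehat A(y)=\sum_{a\in A}e(ay)$. The next lemma is the equality case of Delsarte's bound, and appears in \cite{AY2}. We include the proof in order to fix the signs.

\begin{Lemma}\label{fourier}
Let $A$ be an extremal clique and $y\ne0$. If $\widehat A(y)\neq0$, then $\bar\chi(y)\in\{\varepsilon,\varepsilon i\}$.
\end{Lemma}

\begin{proof}
The function $s=\frac12\big((1-i)\chi+(1+i)\bar\chi\big)$ equals $1$ on $C_0\cup C_1$, equals $-1$ on $C_2\cup C_3$, and vanishes at $0$. By (\ref{gauss}) and (\ref{values}), the sum $\sum_xs(x)e(xy)$ equals $\varepsilon Q\,s(y^{-1})$ for $y\neq0$, and it is zero for $y=0$. Hence
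$$\sum_{y\ne0}\varepsilon s(y^{-1})\,|\widehat A(y)|^2=\frac qQ\sum_{a,b\in A}s(a-b)=q(Q-1).$$
By Parseval's identity, also $\sum_{y\ne0}|\widehat A(y)|^2=qQ-Q^2=q(Q-1)$. So $s(y^{-1})=\varepsilon$ whenever $y\ne 0$ and $\widehat A(y)\ne0$, which is the claim.
\end{proof}

Let $0<m<d$. For $c=0,1,2,3$ put $h_c=\varepsilon^cG(m+cd)$, and define
\begin{equation}\label{det}
D(m)=h_0(h_1+h_3-2h_2)+h_1h_2+h_2h_3-2h_1h_3 .
\end{equation}

\begin{Lemma}\label{key}
Let $A$ be an extremal clique containing $0$. If $0<m<d$ and $D(m)\ne0$, then
$$\sum_{a\in A^*}a^n=0\quad\text{in }F_q$$
for every integer $n$ with $\gcd(n,q-1)=\gcd(m,q-1)$.
\end{Lemma}

\begin{proof}
Put $S(n)=\sum_{a\in A^*}\theta^n(a)$. Let $X$ and $Y$ be the sums of $\theta^m$ over $A\cap C_0$ and $A\cap C_1$, respectively. Since $A^*\subseteq C_0\cup C_1$, we have $S(m+cd)=X+i^cY$. By (\ref{gauss}),
$$G(m+cd)\,S(m+cd)=\sum_{y\ne0}\widehat A(y)\,\theta^{-m}(y)\,\bar\chi(y)^c .$$
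By Lemma~\ref{fourier}, the right side has the form $\varepsilon^c(X'+i^cY')$, where $X'$ and $Y'$ do not depend on $c$. Therefore
$$h_c(X+i^cY)=X'+i^cY'\qquad(c=0,1,2,3).$$
Multiply these equations by $i^c$ and add them; then do the same with $i^{2c}$. In both cases the right sides cancel. With $H_k=\sum_ci^{kc}h_c$ we obtain
$$H_1X+H_2Y=0,\qquad H_2X+H_3Y=0 .$$
The determinant of this system is
$$H_1H_3-H_2^2=(h_0-h_2)^2+(h_1-h_3)^2-(h_0-h_1+h_2-h_3)^2=2D(m).$$
Thus $X=Y=0$, and so $S(m)=0$.

If $\gcd(n,q-1)=\gcd(m,q-1)$, then $n\equiv um\pmod{q-1}$ for some $u$ prime to $q-1$. The automorphism $\zeta_{q-1}\mapsto\zeta_{q-1}^u$ of $\mathbb Q(\zeta_{q-1})$ maps $S(m)$ to $S(n)$, so $S(n)=0$. It remains to reduce modulo $\mathfrak P$.
\end{proof}

It matters here that $S(m)$ vanishes in characteristic zero, since this lets us pass from $m$ to $-m$. In Section~\ref{scomp} we apply the lemma to prove the following.

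\begin{Theorem}\label{sums}
Let $A$ be an extremal clique containing $0$. Then $\sum_{a\in A^*}a^{-m}=0$ in each of the following cases:
\begin{enumerate}
\item[\rm (a)] $t$ is even and $m=1$;
\item[\rm (b)] $m=p^j-1$, where $0<j<t$ and $j$ is even;
\item[\rm (c)] $t$ is even, $q\neq81$, and $m=p^j-1$, where $0<j<t$ and $j$ is odd.
\end{enumerate}
\end{Theorem}

Lemmas~\ref{leven} and~\ref{lodd} deduce from this that for $q\ne81$ every extremal clique is a line. Together with Section~\ref{lines}, this gives parts (i) and (iii) of the main theorem.

Before turning to the two cases we record a consequence. A graph is a \emph{core} if all its endomorphisms are automorphisms. A rank 3 graph is either a core or has equal clique and chromatic numbers \cite{CK}. A transitive group of degree $n$ fails to be \emph{synchronizing} exactly when it preserves a nontrivial graph with equal clique and chromatic numbers. It fails to be \emph{separating} exactly when it preserves a nontrivial graph whose clique and independence numbers have product $n$ (see \cite{ACS}).

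\begin{Corollary}\label{core}
The following are equivalent:
\begin{enumerate}
\item[\rm (i)] $t$ is even and $q\ne81$;
\item[\rm (ii)] $PG^*(q)$ is a core;
\item[\rm (iii)] the automorphism group of $PG^*(q)$ is synchronizing;
\item[\rm (iv)] the automorphism group of $PG^*(q)$ is separating.
\end{enumerate}
\end{Corollary}

\begin{proof}
The group has rank 3, so the only nontrivial graphs it preserves are $PG^*(q)$ and its isomorphic complement. If (i) holds, then by the main theorem the clique and independence numbers are less than $Q$. Hence the chromatic number exceeds $Q$, and (ii)--(iv) follow. If (i) fails, then by Sections~\ref{lines} and~\ref{exc} some subspace $V$ is an extremal clique. The cosets of $\omega^2V$ partition $F_q$ into $Q$ independent sets of size $Q$, so (ii)--(iv) all fail.
\end{proof}

\section{Peisert graphs with $t$ even}\label{seven}

In this case we apply Theorem~\ref{sums} at every vertex of the clique.

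\begin{Lemma}\label{leven}
If $t$ is even and $q\ne81$, then every extremal clique is a line. Consequently, there are no extremal cliques.
\end{Lemma}

\begin{proof}
Let $A$ be an extremal clique. We may assume that $0\in A$. Put $f(x)=\prod_{a\in A}(x-a)$, and define the Hasse derivatives $f^{[k]}$ by $f(x+y)=\sum_kf^{[k]}(x)y^k$. For $b\in A$ we have $f'(b)\ne0$ and
$$f(b+y)=f'(b)\,y\prod_{a\in A\setminus\{b\}}\Big(1-\frac y{a-b}\Big).$$
Let $E_k(b)$ and $P_k(b)$ be the $k$-th elementary symmetric function and the $k$-th power sum of the elements $(a-b)^{-1}$, where $a\in A\setminus\{b\}$. Comparing coefficients gives
\begin{equation}\label{hasse}
f^{[k+1]}(b)=(-1)^kf'(b)E_k(b).
\end{equation}
The set $A-b$ is an extremal clique containing $0$. So Theorem~\ref{sums} gives $P_1(b)=0$, and $P_{p^j-1}(b)=0$ for all $0<j<t$.

We prove by induction on $j=1,\ldots,t$ that every exponent $n$ occurring in $f$ satisfies $n\equiv0$ or $1\pmod{p^j}$.

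Since $E_1(b)=P_1(b)=0$, the polynomial $f^{[2]}$ vanishes on $A$. Its degree is less than $|A|$, so $f^{[2]}=0$. Thus $p$ divides $\binom n2$ for every exponent $n$ of $f$, and this is the claim for $j=1$.

Assume the claim for some $j<t$. By Lucas' theorem, $f^{[k]}=0$ for $2\le k<p^j$. By (\ref{hasse}), $E_k(b)=0$ for $1\le k<p^j-1$ and all $b\in A$. Newton's identity therefore reduces to
$$P_{p^j-1}(b)=\pm(p^j-1)E_{p^j-1}(b).$$
It follows that $E_{p^j-1}(b)=0$, so $f^{[p^j]}$ vanishes on $A$. As before, $f^{[p^j]}=0$. Hence $p$ divides $\binom n{p^j}$ for every exponent $n$ of $f$, which by Lucas' theorem means that the digit $n_j$ is zero. This is the claim for $j+1$.

Since $f$ is monic of degree $Q$ and $f(0)=0$, the claim for $j=t$ gives $f(x)=x^Q+ux$ with $u\in F_q$. This polynomial is $F_Q$-linear, so its $Q$ roots form a line. By Section~\ref{lines}, no line is a clique when $t$ is even.
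\end{proof}

\section{Peisert graphs with $t$ odd}\label{sodd}

Now only case (b) of Theorem~\ref{sums} is available. We apply it both to the clique and to its orthogonal complement.

\begin{Lemma}\label{lodd}
If $t$ is odd, then every extremal clique is a line.
\end{Lemma}

\begin{proof}
Let $V$ be an extremal clique, and assume that $0\in V$. By Theorem~\ref{subspace}, $V$ is an $F_p$-subspace of dimension $t$. So is
$$W=\{w\in F_q:\Tr(vw)=0\text{ for all }v\in V\}.$$
Since $\widehat V=Q$ on $W$, Lemma~\ref{fourier} shows that $\chi(W^*)\subseteq\{\varepsilon,-\varepsilon i\}$. Choose $\lambda$ with $\chi(\lambda)=\varepsilon i$. Then $\lambda W^*\subseteq C_0\cup C_1$, so the subspace $\lambda W$ is an extremal clique too.

For $U\in\{V,W\}$ and $0\le j<2t$ put $\mu_j(U)=\sum_{u\in U^*}u^{1-p^j}$. Clearly $\mu_0(U)=-1$. We claim that
\begin{equation}\label{supp}
\text{if $j>0$ and $\mu_j(U)\neq0$, then $j$ is odd and $j\le t$.}
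\end{equation}
For even $j$ with $0<j<t$, the sum vanishes by Theorem~\ref{sums}(b), applied to $V$ or to $\lambda W$. Let $j>t$, and put $k=2t-j$, so that $0<k<t$. Then
$$\mu_j(U)^{p^k}=\sum_{u\in U}u^{p^k-1}=\sum_{u\in U}\,\prod_{l=0}^{k-1}\big(u^{p^l}\big)^{p-1}.$$
Each $u^{p^l}$ is a linear form in the $t$ coordinates of $u$ with respect to a basis of $U$. So we are summing over $F_p^t$ a polynomial of degree less than $t(p-1)$, and such a sum is zero. As $t$ is odd, this proves (\ref{supp}).

Consider the following $F_p$-linear maps of $F_q$:
\begin{align*}
M(x)&=\sum_{v\in V^*}v\Tr(x/v)=-x+M_1(x),& M_1(x)&=\sum_{j=1}^{2t-1}\mu_j(V)\,x^{p^j},\\
N(x)&=\sum_{w\in W^*}w^{-1}\Tr(wx)=-x+N_1(x),& N_1(x)&=\sum_{j=1}^{2t-1}\mu_{2t-j}(W)^{p^j}x^{p^j}.
\end{align*}
The image of $M$ lies in $V$, and $N$ vanishes on $V$. Hence, for all $x\in F_q$,
\begin{equation}\label{comp}
0=N(M(x))=\big(x+N_1(M_1(x))\big)-\big(M_1(x)+N_1(x)\big).
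\end{equation}
Every $F_p$-linear map of $F_q$ is uniquely an $F_q$-linear combination of the maps $x^{p^j}$, with $j$ taken modulo $2t$. By (\ref{supp}), $M_1$ involves only odd $j$ with $1\le j\le t$, and $N_1$ involves only odd $j$ with $t\le j<2t$. So the first bracket in (\ref{comp}) involves only even $j$, and the second only odd $j$. It follows that $M_1=-N_1$, and therefore $M_1$ involves only $j=t$.

Thus $M(x)=-x+\mu_t(V)x^Q$ is a nonzero $F_Q$-linear map. Its image is a nonzero $F_Q$-subspace contained in $V$. Since $|V|=Q$, the set $V$ is a line.
\end{proof}

\section{Computations}\label{scomp}

It remains to prove Theorem~\ref{sums}. We use two tests for $D(m)\neq0$. For $c=1,2,3$ we have
$$cd=(a_c+b_cp)(1+p^2+\cdots+p^{2t-2}),$$
where
$$a_c=\frac{(4-c)(p+1)}4-1,\qquad b_c=\frac{c(p+1)}4-1 .$$
So the digits of $cd$ are $a_c$ in the even positions and $b_c$ in the odd positions, and $\sigma(cd)=t(p-1)$. Modulo $p$ we have $a_c\equiv-c/4$ and $b_c+1\equiv c/4$.

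For $0<m<d$, write $\sigma_c=\sigma(m+cd)$ for $c=0,1,2,3$. For $c=1,2,3$, let $r_c\in F_p$ be the residue of $\gamma(cd)/\gamma(m+cd)$, and put
$$R=r_1+r_3+2(-1)^tr_2 .$$

\begin{Lemma}\label{test}
We have $D(m)\ne0$ if one of the following holds:
\begin{enumerate}
\item[\rm (i)] two of the numbers $\sigma_0,\ldots,\sigma_3$ are smaller than each of the other two;
\item[\rm (ii)] $\sigma_0<\sigma_1=\sigma_2=\sigma_3$ and $R\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem~\ref{stick}, $h_c$ has valuation $\sigma_c$. Each of the six products $h_ch_{c'}$ with $c<c'$ occurs in (\ref{det}) with coefficient $1$ or $-2$. In case (i) exactly one of them has the least valuation, so $D(m)\ne0$.

In case (ii) put $\rho_c=G(m+cd)/G(cd)$. By (\ref{values}),
$$h_1+h_3-2h_2=Q\big(\rho_1+\rho_3+2(-1)^t\rho_2\big).$$
By Theorem~\ref{stick}, $\rho_c/\pi^{\sigma_1-t(p-1)}$ reduces to $r_c$ modulo $\mathfrak P$. Since $R\ne0$, the displayed element has valuation exactly $\sigma_1$. So the first summand of (\ref{det}) has valuation $\sigma_0+\sigma_1$, while the other three have the larger valuation $2\sigma_1$.
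\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
There is nothing to prove for $t=1$, so let $t\ge2$. By Lemma~\ref{key}, for each $m$ in the statement it suffices to show that $D(m)\neq0$, or that $D(m')\ne0$ for some $m'$ with $\gcd(m',q-1)=\gcd(m,q-1)$. All the numbers $m$ and $m'$ below lie strictly between $0$ and $d$.

\smallskip
\emph{Case} 1: $p\ge7$ and $m=p^j-1$, where $0<j<t$.

Here $1\le a_c,b_c\le p-2$. Adding $m$ to $cd$ lowers the digit in position $0$ by one and raises the digit in position $j$ by one, with no carries. Hence
$$\sigma_0=j(p-1)<t(p-1)=\sigma_1=\sigma_2=\sigma_3 .$$
If $j$ is even, then $r_c=a_c/(a_c+1)=-c/(4-c)$, that is, $(r_1,r_2,r_3)=(-\frac13,-1,-3)$. So $R=-\frac{16}3$ for even $t$, and $R=-\frac43$ for odd $t$. If $j$ is odd and $t$ is even, then $r_c=a_c/(b_c+1)=-1$, and $R=-4$. Each time Lemma~\ref{test}(ii) applies.

\smallskip
\emph{Case} 2: $p\ge11$, $t$ even and $m=1$.

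Only the digit in position $0$ changes. We get $\sigma_0=1$, $\sigma_1=\sigma_2=\sigma_3=t(p-1)+1$, and $r_c=1/(a_c+1)=4/(4-c)$. Thus $R=\frac43+4+4=\frac{28}3\neq0$, and Lemma~\ref{test}(ii) applies.

\smallskip
\emph{Case} 3: $p=7$, $t$ even and $m=1$.

Take $m'=1+(q-1)/16$. Since $7^4-1$ divides $q-1$, so does $32$. Hence every prime divisor of $q-1$ divides $(q-1)/16$, and $\gcd(m',q-1)=1$. In base $49$, the number $m'+cd$ has lowest digit $4+12c$, and its other $t-1$ digits equal $3+12c$. The digit sums in base $7$ of $4,16,28,40$ are $4,4,4,10$, and those of $3,15,27,39$ are $3,3,9,9$. So for $m'$ we have
$$(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(3t+1,\;3t+1,\;9t-5,\;9t+1).$$
As $t\ge2$, Lemma~\ref{test}(i) gives $D(m')\ne0$.

\smallskip
In the remaining cases $p=3$. We group the ternary digits into $t$ blocks $(n_{2l},n_{2l+1})$, numbered by $l=0,\ldots,t-1$. All blocks of $cd$ are equal, and the table shows how a block changes when we add $-1$, $1$ or $3$ to it.
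$$\begin{array}{c|c|c|c|l}
c&\text{block of }cd&-1&+1&+3\\ \hline
1&(2,0)&(1,0)&(0,1)&(2,1)\\
2&(1,1)&(0,1)&(2,1)&(1,2)\\
3&(0,2)&(2,1)&(1,2)&(0,0)\text{, and $+1$ in the next block}
\end{array}$$

\smallskip
\emph{Case} 4: $p=3$ and $m=1$.

We add $1$ to block $0$. This gives $(\sigma_0,\ldots,\sigma_3)=(1,\,2t-1,\,2t+1,\,2t+1)$, and Lemma~\ref{test}(i) applies.

\smallskip
\emph{Case} 5: $p=3$ and $m=3^j-1$, where $j$ is even and $0<j<t$.

We add $-1$ to block $0$ and $1$ to block $j/2$. This gives
$$(\sigma_0,\ldots,\sigma_3)=(2j,\,2t-2,\,2t,\,2t+2).$$
Since $2j\le2t-2$, Lemma~\ref{test}(i) applies.

\smallskip
\emph{Case} 6: $p=3$, $t$ even and $m=3^j-1$, where $j$ is odd and $3\le j<t$.

We add $-1$ to block $0$ and $3$ to block $(j-1)/2\ge 1$. For $c=3$ the carry goes to block $(j+1)/2\le t-1$. By the table, $\sigma_1=\sigma_2=\sigma_3=2t>2j=\sigma_0$. The number of digits equal to $2$ changes by $-1,+1,-1$ for $c=1,2,3$, respectively. Hence $r_1=r_2=r_3=-1$ and $R=-4\ne0$ in $F_3$. Lemma~\ref{test}(ii) applies.

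\smallskip
\emph{Case} 7: $p=3$, $t$ even, $q\ne81$ and $m=2$.

Here $t\ge4$. Take $m'=3^{t-1}-1$. Then $D(m')\ne0$ by Case~6. Since $\gcd(t-1,2t)=1$, we have $\gcd(m',q-1)=2=\gcd(m,q-1)$.

\smallskip
Cases 2--4 give (a), Cases 1 and 5 give (b), and Cases 1, 6 and 7 give (c).
\end{proof}

\end{document}
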